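\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Global propagation of singularities by a midpoint argument]{Global Propagation of Singularities\\ for Hamilton-Jacobi Equations by a Midpoint Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the viscosity solution of the Cauchy-Dirichlet problem for
\[
u_t+\tfrac12A\nabla u\cdot\nabla u=0\qquad\text{in }(0,+\infty)\times\Omega\subset\R^{n+1}.
\]
Cannarsa, Mazzola and Sinestrari proved that every singular point is the origin of a Lipschitz arc of singular points which lasts forever or reaches the boundary. We give a short proof that needs only the Hopf formula and the Arzel\`a-Ascoli theorem. The arc is a limit of polygons whose edges minimize, one after the other, the excess of the action over the increment of $u$. Comparing each vertex with the midpoint of its two neighbours shows that this excess decays at most exponentially. The sharp energy dissipation estimate follows from the same argument.
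\end{abstract}

\maketitle

\section{Introduction}

The value function of a problem in optimal control or in the calculus of variations solves, in the viscosity sense, a Hamilton-Jacobi equation
\[
u_t(t,x)+H\big(x,\nabla u(t,x)\big)=0 .
\]
For smooth Hamiltonians that are uniformly convex in the gradient, such a solution is locally semiconcave \cite{CS}, but it fails to be differentiable where several optimal trajectories meet. These points form the singular set $\Sigma(u)$. For a short time, a singularity travels along a Lipschitz arc called a generalized characteristic, see \cite{AC,Y,CY}. Whether it survives for all times is a harder question, because $\Sigma(u)$ need not be closed: a singular arc could end at a point of differentiability.

This was ruled out in one space dimension in \cite{D}, and for the distance function in \cite{Li} and, on Riemannian manifolds, in \cite{ACNS}. Cannarsa, Mazzola and Sinestrari \cite{CMS} ruled it out in any dimension for
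\begin{equation}\label{eq}
u_t+H(\nabla u)=0\quad\text{in }(0,+\infty)\times\Omega,\qquad H(p)=\tfrac12Ap\cdot p,
\end{equation}
with $A$ positive definite. Their proof starts from the results of \cite{CY}, by which the generalized characteristic has a right-continuous right derivative, given by the supergradient of least energy. They localize the Hopf formula, prove a monotonicity inequality for the superdifferential of $(t-\bar t)u$, and derive from it a differential inequality for difference quotients along the characteristic. The outcome is a local bound for the dissipation of energy, and a continuation argument completes the proof.

A second approach, based on approximate gradient flows, was proposed by Albano \cite{A}. According to \cite{ACCM}, its final passage to the limit has a gap. The gap is filled there for stationary mechanical equations, by means of Alexandrov's theorem and a nonsmooth Gronwall argument.

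A third approach is due to Cannarsa and Cheng \cite{CC}, see also \cite{CCF}. For \eqref{eq}, it consists in following the maximum point of
\begin{equation}\label{cc}
y\longmapsto u(t_0+h,y)-hL\Big(\frac{y-x_0}{h}\Big)
\end{equation}
as $h$ increases, $L$ being the Lagrangian. This quickly produces a singular curve, which is Lipschitz for stationary equations. For time dependent equations, Lipschitz continuity is obtained in \cite{CHZ} under the additional assumption that $u_t$ exists and is Lipschitz. An example in Section~\ref{s:prop} shows that the speed of this curve is not controlled by the Lipschitz and semiconcavity constants of $u$. Finally, for general Tonelli Hamiltonians, generalized characteristics are known to stay in the cut locus \cite{CCHW,CCHWei}, a set which may be larger than $\Sigma(u)$.

In this paper we give an elementary proof of the main result of \cite{CMS}, Theorem~\ref{th:main} below, under the same assumptions. We work with the excess of the segment joining two points of space-time,
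\[
E(X,Y)=(\text{action of the segment})-\big(u(Y)-u(X)\big).
\]
Starting from a singular point $X_0$, we move forward by time steps of length $h$, each time along a segment of least excess. The polygons $X_0,X_1,\dots$ obtained in this way are equi-Lipschitz, so they accumulate at an arc defined for all times.

Two observations show that the arc is singular. The first one, Lemma~\ref{lm:segment}, comes straight from the Hopf formula: the second half of a short segment has at least as much excess as the first half, up to a factor $1-Ch$. The second one, Lemma~\ref{lm:midpoint}, transfers this property to the polygon. If $Y$ is the midpoint of $X_0$ and $X_2$, the path through $X_1$ has at least the total excess of the straight path through $Y$, although it has at most the same excess on the first leg. Hence
\[
E(X_1,X_2)\ \ge\ E(Y,X_2)\ \ge\ (1-Ch)\,E(X_0,Y)\ \ge\ (1-Ch)\,E(X_0,X_1).
\]
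So the least excess, which is of order $h$ at a singular point, is still of order $h$ after $O(1/h)$ steps, and this forces the limit point to be singular. The proof uses no superdifferentials, no theory of generalized characteristics, no differentiation along the arc and no continuation argument.

Several ingredients are borrowed. A single step of the polygon is the maximization \eqref{cc} of \cite{CC}. Its iteration with vanishing step is a minimizing movement in the sense of De Giorgi, and is used in \cite{CCHW} to construct characteristics. The excess action is studied in connection with singularities in \cite{SA}, and Lemma~\ref{lm:segment} is a counterpart, on a line, of the monotonicity inequality of \cite{CMS}. We measure a singularity by the smallest ball containing the optimal velocities, a ball that appears in the work of Bogaevsky and in \cite{KS}. Lieutier \cite{Li} controls the analogous radius for the distance function along limits of Euler polygons. What is new here, to our knowledge, is the midpoint comparison and the resulting proof.

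\section{Preliminaries}

Our setting is that of \cite{CMS}. The set $\Omega\subset\R^n$ is open, possibly unbounded, and $Q=(0,+\infty)\times\Omega$. The matrix $A$ is symmetric and positive definite, and $L(q)=\frac12A^{-1}q\cdot q$. For $X=(t,x)$ and $Y=(s,y)$ we write $X\prec Y$ if $t<s$, and in this case we set
\[
c(X,Y)=(s-t)\,L\Big(\frac{y-x}{s-t}\Big).
\]
The datum $\varphi:\overline Q\to\R$ is Lipschitz and satisfies $\varphi(Y)-\varphi(X)\le c(X,Y)$ for all $X\prec Y$ in $\partial Q$. We denote by $u$ the viscosity solution of \eqref{eq} with $u=\varphi$ on $\partial Q$, and by $\Sigma(u)$ the set of points of $Q$ where $u$ is not differentiable. As in \cite{CMS}, we take from \cite{L} the classical facts that $u$ is Lipschitz on $\overline Q$ and obeys the Hopf formula
\begin{equation}\label{hopf}
u(X)=\min\big\{u(Z)+c(Z,X)\ :\ Z\in\partial Q,\ Z\prec X\big\}\qquad(X\in Q).
\end{equation}
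Nothing else about $u$ is needed for the main theorem.

A minimizer $Z$ in \eqref{hopf} will be called a \emph{source} of $X$. It can be written as $Z=X-a(1,v)$ with $a>0$, and then $u(X)=u(Z)+aL(v)$. We denote by $V(X)$ the set of the velocities $v$ of all sources of $X$.

Let $\ell$ be a Lipschitz constant for $u$, and fix $M>0$ such that
\begin{equation}\label{M}
L(q)\le\ell\,(1+|q|)\quad\Longrightarrow\quad|q|\le M.
\end{equation}
We define a positive continuous function on $Q$ by
\[
\delta(t,x)=\min\big\{t,\ \operatorname{dist}(x,\partial\Omega)/M\big\},
\]
so that $\delta(t,x)=t$ when $\Omega=\R^n$. The following properties are standard. We include their proof.

\begin{proposition}\label{pr:sources}
Let $X=(t,x)\in Q$.
\begin{enumerate}
\item[(i)] Every source $X-a(1,v)$ of $X$ satisfies $|v|\le M$ and $\delta(X)\le a\le t$.
\item[(ii)] If $X_j\to X$ and $v_j\in V(X_j)$, then a subsequence of $(v_j)$ converges to an element of $V(X)$.
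\item[(iii)] $u$ is differentiable at $X$ if and only if $V(X)$ is a singleton.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Call the source $Z$. Then $aL(v)=u(X)-u(Z)\le\ell a(1+|v|)$, so $|v|\le M$. Since $Z\in\partial Q$, either $a=t$, or $a<t$ and $x-av\in\partial\Omega$. In the latter case $aM\ge\operatorname{dist}(x,\partial\Omega)$.

(ii) Let $X_j-a_j(1,v_j)$ be a source of $X_j$. By (i), a subsequence of $(a_j,v_j)$ converges to some $(a,v)$ with $a>0$. As $\partial Q$ is closed and $u$ is continuous, $X-a(1,v)$ is a source of $X$.

(iii) If $Z$ is a source of $X$ with velocity $v$, the smooth function $u(Z)+c(Z,\cdot)$ touches $u$ from above at $X$, where its gradient is
\[
P(v)=\big(-L(v),A^{-1}v\big).
\]
So, if $Du(X)$ exists, it equals $P(v)$, and this determines $v$. Conversely, let $V(X)=\{v\}$. By (i), the touching functions associated with the points of a small ball around $X$ lie above $u$ on that ball and have uniformly bounded second derivatives there. Expanding them at $Y$ and at $X$, we get, for $Y$ in the ball and $w\in V(Y)$,
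\[
P(w)\cdot(Y-X)-C|Y-X|^2\le u(Y)-u(X)\le P(v)\cdot(Y-X)+C|Y-X|^2 .
\]
By (ii), $w\to v$ as $Y\to X$. Hence $Du(X)=P(v)$.
\end{proof}

We measure the size of $V(X)$ by
\[
\rho(X)=\inf_{q\in\R^n}\ \sup_{v\in V(X)}L(q-v).
\]
Since $L(q-v)+L(q-w)\ge\frac12L(v-w)$, this number vanishes exactly when $V(X)$ is a singleton. Therefore
\begin{equation}\label{crit}
X\in\Sigma(u)\quad\Longleftrightarrow\quad\rho(X)>0 .
\end{equation}

\section{A midpoint estimate}

For $X\prec Y$ in $\overline Q$, define the \emph{excess}
\[
E(X,Y)=u(X)+c(X,Y)-u(Y).
\]
We first estimate it on the two halves of a segment centred at a point of $Q$.

\begin{lemma}\label{lm:segment}
Let $X\in Q$, $v\in V(X)$, $q\in\R^n$ and $0<h<\delta(X)$. Set $X^\pm=X\pm h(1,q)$. Then
\begin{align}
\Big(1+\frac h{\delta(X)}\Big)E(X,X^+)&\ge hL(q-v)\qquad\text{if }X^+\in Q,\label{fwd}\\
\Big(1-\frac h{\delta(X)}\Big)E(X^-,X)&\le hL(q-v)\qquad\text{if }X^-\in Q.\label{bwd}
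\end{align}
\end{lemma}

\begin{proof}
Let $Z=X-a(1,v)$ be a source of $X$. Since $a\ge\delta(X)>h$, the point $Z$ is a competitor in \eqref{hopf} for $X^\pm$. Thus
\begin{align*}
u(X^\pm)&\le u(X)-aL(v)+(a\pm h)\,L\Big(\frac{av\pm hq}{a\pm h}\Big)\\
&=u(X)\pm hL(q)\mp\frac{ah}{a\pm h}\,L(q-v),
\end{align*}
where the equality follows by expanding the quadratic form $L$. In other words,
\[
E(X,X^+)\ge\frac{hL(q-v)}{1+h/a},\qquad E(X^-,X)\le\frac{hL(q-v)}{1-h/a}.
\]
Both inequalities remain true when $a$ is decreased to $\delta(X)$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lm:midpoint}
Let $X_0,X_1,X_2\in Q$ have time coordinates $t$, $t+h$, $t+2h$, and let $Y=\frac12(X_0+X_2)$. Assume that $Y\in Q$, $0<h<\delta(Y)$ and $E(X_0,X_1)\le E(X_0,Y)$. Then
\[
E(X_1,X_2)\ge\frac{\delta(Y)-h}{\delta(Y)+h}\,E(X_0,X_1).
\]
\end{lemma}

\begin{proof}
Write $X_{i+1}-X_i=h(1,q_i)$ for $i=0,1$, and let $q=\frac12(q_0+q_1)$. Then $X_0=Y-h(1,q)$ and $X_2=Y+h(1,q)$. By the convexity of $L$,
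\begin{align*}
E(X_0,X_1)+E(X_1,X_2)&=u(X_0)-u(X_2)+hL(q_0)+hL(q_1)\\
&\ge u(X_0)-u(X_2)+2hL(q)=E(X_0,Y)+E(Y,X_2).
\end{align*}
The assumption now gives $E(X_1,X_2)\ge E(Y,X_2)$. Using \eqref{fwd} and \eqref{bwd} at $Y$, with any $v\in V(Y)$, and then the assumption again, we find
\[
E(Y,X_2)\ge\frac{\delta(Y)-h}{\delta(Y)+h}\,E(X_0,Y)\ge\frac{\delta(Y)-h}{\delta(Y)+h}\,E(X_0,X_1).\qedhere
\]
\end{proof}

\section{Propagation of singularities}\label{s:prop}

Fix $X_0=(t_0,x_0)\in Q$. Given $h>0$, let $t_k=t_0+kh$ and choose points $X_k=(t_k,x_k)\in\overline Q$ recursively so that
\begin{equation}\label{step}
E(X_k,X_{k+1})=\min_{y\in\overline\Omega}E\big(X_k,(t_{k+1},y)\big)\qquad(k\ge0).
\end{equation}
The minimum exists because $L$ grows quadratically and $u$ is Lipschitz. Let $\gamma_h:[t_0,+\infty)\to\R^n$ be the piecewise affine arc with $\gamma_h(t_k)=x_k$, and let $q_k=(x_{k+1}-x_k)/h$ be its slopes.

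\begin{proposition}\label{pr:arc}
Along some sequence $h\to0$, the arcs $\gamma_h$ converge locally uniformly to an $M$-Lipschitz arc $\gamma:[t_0,+\infty)\to\R^n$ with $\gamma(t_0)=x_0$.
\end{proposition}

\begin{proof}
Testing \eqref{step} with $y=x_k$ gives
\[
hL(q_k)\le u(t_{k+1},x_{k+1})-u(t_{k+1},x_k)\le\ell h|q_k|.
\]
So $|q_k|\le M$ by \eqref{M}, and the Arzel\`a-Ascoli theorem applies.
\end{proof}

Set $\xi(s)=(s,\gamma(s))$. Let $t_0+T$ be the first time at which $\gamma$ meets $\partial\Omega$, with $T=+\infty$ if there is none. Then $T>0$, and $\xi(s)\in Q$ for $t_0\le s<t_0+T$.

\begin{theorem}\label{th:est}
For every $s\in[t_0,t_0+T)$,
\begin{equation}\label{est}
\rho(\xi(s))\ge\rho(X_0)\,\exp\Big(-2\int_{t_0}^s\frac{dr}{\delta(\xi(r))}\Big).
\end{equation}
\end{theorem}

The main result of \cite{CMS} is an immediate consequence.

\begin{theorem}\label{th:main}
For every $(t_0,x_0)\in\Sigma(u)$ one can find $T\in(0,+\infty]$ and a Lipschitz arc $\gamma:[t_0,t_0+T)\to\R^n$ with $\gamma(t_0)=x_0$ such that
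\[
(s,\gamma(s))\in\Sigma(u)\qquad\text{for all }s\in[t_0,t_0+T).
\]
If $T$ is finite, then $\gamma(s)$ converges to a point of $\partial\Omega$ as $s\to t_0+T$.
\end{theorem}

\begin{proof}
Take $\gamma$ and $T$ as above. By \eqref{crit} we have $\rho(X_0)>0$. Hence, for $t_0\le s<t_0+T$, estimate \eqref{est} gives $\rho(\xi(s))>0$, that is, $\xi(s)\in\Sigma(u)$. The last assertion holds by the definition of $T$.
\end{proof}

Before turning to the proof of \eqref{est}, we explain why we let $h\to0$ instead of following the first vertex $x_1$, which is the maximum point of \eqref{cc}, as a function of $h$.

\medskip
\noindent\textbf{Example.} Let $\Omega=\R^2$, $A=I$ and $0<\varepsilon<1$. Writing $x=(\alpha,\beta)$, consider
\[
u(t,x)=\min\Big\{-|\alpha|-\frac{t-1}2,\ \ \varepsilon\beta-\frac{\varepsilon^2(t-1)}2-\frac\varepsilon2\Big\}.
\]
This is the minimum of three affine solutions, with spatial gradients $(\pm1,0)$ and $(0,\varepsilon)$. It is therefore a concave viscosity solution, and its Lipschitz constant does not depend on $\varepsilon$. The point given by $t_0=1$, $x_0=(-\varepsilon/2,0)$ is singular. At time $1+h$ the three affine functions agree at
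\[
y(h)=\Big(0,\ \frac{\varepsilon-(1-\varepsilon^2)h}{2\varepsilon}\Big).
\]
For $\varepsilon\le h\le\varepsilon/(1-\varepsilon^2)$, the vector $(y(h)-x_0)/h$ lies in $[0,\frac12]\times[0,\frac\varepsilon2]$, hence in the convex hull of the three gradients. So $y(h)$ is the maximum point of the strictly concave function \eqref{cc}. Its speed $(1-\varepsilon^2)/(2\varepsilon)$ is unbounded as $\varepsilon\to0$.
\medskip

\begin{proof}[Proof of Theorem \ref{th:est}]
Fix $s\in(t_0,t_0+T)$ and $q\in\R^n$, and let $h\to0$ along the sequence of Proposition~\ref{pr:arc}. Set $N=\lfloor(s-t_0)/h\rfloor$ and
\[
e_k=\frac{E(X_k,X_{k+1})}h,\qquad Y_k=\frac{X_{k-1}+X_{k+1}}2,\qquad W=X_N+h(1,q).
\]
We have $|Y_k-X_k|\le Mh$, $\max_{k\le N+1}|X_k-\xi(t_k)|\to0$ and $W\to\xi(s)$. Thus, for small $h$, the points $X_0,\dots,X_{N+1}$, $Y_1,\dots,Y_N$ and $W$ lie in a fixed compact subset of $Q$, on which $\delta>h$.

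On the first edge, \eqref{fwd} holds for every $v\in V(X_0)$, so that
\begin{equation}\label{first}
\Big(1+\frac h{\delta(X_0)}\Big)e_0\ge\sup_{v\in V(X_0)}L(q_0-v)\ge\rho(X_0).
\end{equation}
For $1\le k\le N$ we have $E(X_{k-1},X_k)\le E(X_{k-1},Y_k)$ by \eqref{step}. Lemma~\ref{lm:midpoint} then yields
\begin{equation}\label{middle}
e_N\ge\Pi_h\,e_0,\qquad\text{where}\quad\Pi_h=\prod_{k=1}^N\frac{\delta(Y_k)-h}{\delta(Y_k)+h}.
\end{equation}
Finally, pick $v_h\in V(W)$. By \eqref{bwd} at $W$ and by \eqref{step},
\begin{equation}\label{last}
L(q-v_h)\ge\Big(1-\frac h{\delta(W)}\Big)\frac{E(X_N,W)}h\ge\Big(1-\frac h{\delta(W)}\Big)e_N .
\end{equation}

As $h\to0$, the convergence of Riemann sums gives
\[
\log\Pi_h=-\sum_{k=1}^N\frac{2h}{\delta(Y_k)}+O(h)\longrightarrow-2\int_{t_0}^s\frac{dr}{\delta(\xi(r))}.
\]
By Proposition~\ref{pr:sources}(ii), a subsequence of $(v_h)$ converges to some $v\in V(\xi(s))$. Combining \eqref{first}, \eqref{middle} and \eqref{last}, we see that $L(q-v)$ is at least the right-hand side of \eqref{est}. Since $q$ is arbitrary, so is $\rho(\xi(s))$.
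\end{proof}

The proof of Theorem~\ref{th:main} is now complete. We close by checking that the construction also gives the two further conclusions of \cite{CMS}. Only here do we use the local semiconcavity of $u$, through two standard facts \cite[Chapter~3]{CS}. First, the superdifferential $D^+u(X)$ is the convex hull of the limits of gradients $Du(X_j)$ with $X_j\to X$. Second, $u(Y)\le u(X)+P\cdot(Y-X)+C|Y-X|^2$ for $P\in D^+u(X)$ and $Y$ near $X$, locally uniformly in $X$, and likewise for the superdifferential $\nabla^+u$ in the space variable.

\medskip
\noindent\textbf{Remark 1} (the arc is a generalized characteristic). Fix $s<t_0+T$. For small $h$ and $t_k\le s$, the point $x_{k+1}$ is an interior minimum point in \eqref{step}, so $A^{-1}q_k\in\nabla^+u(X_{k+1})$. Hence there are $C,R>0$, independent of $h$ and $k$, such that
\[
u(t_{k+1},x_{k+1}+z)\le u(X_{k+1})+A^{-1}q_k\cdot z+C|z|^2\qquad(|z|\le R).
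\]
This inequality is affine in $q_k=\dot\gamma_h$, and $\dot\gamma_h\to\dot\gamma$ weakly$^*$ in $L^\infty$. We pass to the limit for $z$ in a countable dense set and then use continuity in $z$. For a.e.\ $r\in(t_0,s)$ this gives
\[
u(r,\gamma(r)+z)\le u(\xi(r))+A^{-1}\dot\gamma(r)\cdot z+C|z|^2\qquad(|z|\le R).
\]
Thus $\dot\gamma\in A\nabla^+u(\xi)$ a.e.\ on $(t_0,t_0+T)$.

\medskip
\noindent\textbf{Remark 2} (the dissipation estimate). Let $F(\tau,p)=\tau+H(p)$. By Proposition~\ref{pr:sources} and its proof, the set $P(V(X))$ is contained in $D^+u(X)$ and contains all limits of gradients at $X$. So its convex hull is the compact set $D^+u(X)$. Since $L(q-v)=L(q)-P(v)\cdot(1,q)$, the minimax theorem gives
\[
\rho(X)=\inf_{q}\max_{(\tau,p)\in D^+u(X)}\big[L(q)-\tau-p\cdot q\big]=-\min_{D^+u(X)}F .
\]
If $\bar t<t_0$ and $\delta(\xi(r))\ge r-\bar t$ on $[t_0,s]$, then \eqref{est} implies
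\[
\min_{D^+u(\xi(s))}F\le\Big(\frac{t_0-\bar t}{s-\bar t}\Big)^2\min_{D^+u(X_0)}F ,
\]
which is the sharp estimate of \cite{CMS}. The condition $\delta(t,x)\ge t-\bar t$ holds in a neighbourhood of any given $(t',x')\in Q$ as soon as $t'-\delta(t',x')<\bar t<t'$. When $\Omega=\R^n$, it holds everywhere with $\bar t=0$.

\end{document}
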